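\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact isotropic solutions for CFL quark stars:\\ series that converge from the center to the surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If strange quark matter is absolutely stable, compact stars may consist of it in the color-flavor locked (CFL) phase. The known exact models of such stars postulate a density profile or a metric function, and must accept the pressure anisotropy that results. Here we solve the isotropic problem, with no ansatz and with the CFL thermodynamic potential kept to all orders in the strange quark mass. In a suitable radial coordinate the solution consists of four power series with non-negative coefficients, given by an explicit recurrence. We prove that they converge geometrically throughout the star, surface included, for every central density. Finitely many coefficients give rigorous upper and lower bounds on the mass and the radius. The same formulas cover a one-parameter family with prescribed anisotropy, and all self-bound linear equations of state. For the usual order-$m_s^2$ CFL equation of state, truncation gives exact solutions in elementary functions whose anisotropy is exponentially small in the order of truncation.
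\end{abstract}

\section{Introduction}\label{sec:intro}

Exact stellar interiors are almost as old as general relativity, beginning with Schwarzschild's sphere of uniform density. Tolman \cite{Tolman} produced further solutions in 1939 by choosing the metric so that the equations could be integrated, leaving the equation of state (EoS) to be read off at the end. Oppenheimer and Volkoff \cite{OV} started from a physical EoS and had to integrate numerically. This division has lasted. Few exact perfect fluid spheres pass the physical tests of Delgaty and Lake \cite{DL}, and their matter is seldom that of a microscopic theory.

Anisotropic pressure offers a compromise, since one can then prescribe both the radial EoS and a metric function. Rocha, Bernardo, de Avellar and Horvath \cite{Rocha} applied this to color-flavor locked (CFL) quark matter. They used an EoS expanded first in the strange quark mass $m_s$ and then in the density, and found two families. One is strongly anisotropic and reaches about $5\,M_\odot$. The other, built on the profile of Sharma and Maharaj \cite{SM}, has an anisotropy of order $1\%$. Lopes, Panotopoulos and Rinc\'on \cite{Lopes} treated that profile without the second expansion, and other ans\"atze have followed \cite{TKG,Azadi}. In these models the anisotropy is dictated by the ansatz and cannot be switched off. This matters: for one parameter set, ref.~\cite{Lopes} finds a maximum mass of about $1.8\,M_\odot$, against $1.67\,M_\odot$ for the isotropic star.

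A second line of work keeps isotropy and expands the Tolman--Oppenheimer--Volkoff (TOV) equations about the center. Harko and Mak \cite{HM} did this for linear and polytropic matter, and Luz \cite{Luz} recently did it for a general analytic EoS. The difficulty is that complex singularities can stop such a series short of the surface. For Newtonian polytropes, Roxburgh and Stockman \cite{RS} and Hunter \cite{Hunter} found that a change of independent variable can repair this. In the relativistic case, Euler transformations and Pad\'e approximants have been used and tested against numerical integration \cite{NS,Luz}. To our knowledge, no series for a relativistic quark star has been proved to reach the surface at arbitrary central density, even for the MIT bag model.

We construct such a series (Theorem~\ref{thm:main}). The radial coordinate is chosen so that no Taylor coefficient is negative. The radius of convergence is then set by a singularity on the positive real axis, and physical estimates show that this singularity lies outside the star. The mass-radius relation follows in parametric form, with two-sided error bounds. We also obtain elementary exact solutions that are as close to isotropy as desired (Theorem~\ref{thm:elem}).

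\section{Quark matter in the CFL phase}\label{sec:matter}

The hypothesis that matter made of $u$, $d$ and $s$ quarks is more tightly bound than nuclei goes back to Bodmer \cite{Bodmer} and Witten \cite{Witten}. Pairing lowers its energy further, and Lugones and Horvath \cite{LH} showed that this widens the range of parameters in which it is stable. Such matter is self-bound, meaning that its pressure vanishes at a finite density.

\subsection{The equation of state}

At zero temperature the EoS is fixed by the pressure $P(\mu)$ as a function of the quark chemical potential, with $\rho=\mu P_\mu-P$. The standard CFL potential \cite{RW,LH}, with gap $\Delta$ and bag constant $B>0$, gives
\[
P=-\frac{6}{\pi^2}\int_0^{p_F}p^2(p-\mu)\,dp-\frac{3}{\pi^2}\int_0^{p_F}p^2\Big(\sqrt{p^2+m_s^2}-\mu\Big)dp+\frac{3\Delta^2\mu^2}{\pi^2}-B ,
\]
where $p_F=2\mu-\sqrt{\mu^2+m_s^2/3}$. This expression is stationary with respect to $p_F$, and $p_F=0$ at $\mu=m_s/3$. Hence
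\begin{equation}\label{full}
P(\mu)=\frac{3}{\pi^2}\int_{m_s/3}^{\mu}p_F(\bar\mu)^3\,d\bar\mu+\frac{3\Delta^2\mu^2}{\pi^2}-B .
\end{equation}
Whenever we use \eqref{full} we assume
\begin{equation}\label{range}
m_s^4<2\pi^2B,\qquad m_s^2\Delta^2<3\pi^2B .
\end{equation}
For $B=57.5\ \mathrm{MeV/fm^3}$ the first inequality allows $m_s$ up to $300$~MeV. The second says that $p_F>0$ at zero pressure. All the parameter sets of ref.~\cite{Rocha} satisfy both.

To order $m_s^2$, eq.~\eqref{full} becomes
\begin{equation}\label{quartic}
P(\mu)=\frac{3\mu^4}{4\pi^2}+\frac{9\eta\mu^2}{2\pi^2}-B,\qquad \eta=\frac{2\Delta^2}{3}-\frac{m_s^2}{6}.
\end{equation}
For this form we allow any real $\eta$.

\subsection{Analytic properties}

We call an EoS \emph{admissible} if there are $k\ge2$, $a>0$ and $\mu_R>0$ for which conditions (E1)--(E4) below hold.
\begin{itemize}
\item[(E1)] $P$ is holomorphic near each non-zero point of the sector $|\arg\mu|\le\pi/k$, continuous at $0$ and real for $\mu\ge0$. Also $P/\mu^k\to a$ uniformly as $\mu\to\infty$ in the sector.
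\item[(E2)] $P<0$ on $[0,\mu_R)$, $P(\mu_R)=0$, and $P_\mu>0$ on $[\mu_R,\infty)$.
\item[(E3)] On the ray $\arg\mu=\pi/k$ we have $P\neq0$ and $|\Arg(-P)|<2\pi/k$.
\end{itemize}
For $k=4$, (E3) just says that $\re P<0$ on the ray. Now put
\begin{equation}
f=\mu^2P,\qquad E=\rho+3P,\qquad\text{so that}\qquad f_\mu=\mu E .
\end{equation}
Since $f$ vanishes at $0$ and $\mu_R$, and $f_\mu>0$ on $[\mu_R,\infty)$, it has a largest critical point $\mu_*\in(0,\mu_R)$. We write $f_*=f(\mu_*)<0$. The last condition is
\begin{itemize}
\item[(E4)] $P_{\mu\mu}\ge0$ for $\mu>\mu_*$.
\end{itemize}
On $(\mu_*,\mu_R]$ we have $\rho+P=E-2P>0$ and $\rho=E-3P>0$. Since $\rho_\mu=\mu P_{\mu\mu}$, it follows that $E$, $\rho+P$ and $\rho$ are positive for all $\mu>\mu_*$, and that $\rho$ is non-decreasing there. Values $\mu<\mu_R$ serve only as an analytic continuation and do not occur in the star.

\begin{lemma}\label{lem:adm}
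The CFL equations of state \eqref{full} and \eqref{quartic} are admissible, and their sound speed obeys $0<v_s^2<1$ for $\mu\ge\mu_R$. Every linear EoS $P=v_s^2(\rho-\rho_R)$ with $0<v_s^2\le1$ and $\rho_R>0$ is also admissible.
\end{lemma}

\begin{proof}
The linear EoS is $P=(\rho_R/k)[(\mu/\mu_R)^k-1]$ with $k=1+v_s^{-2}$. It is convex on the positive axis, and real and negative on the ray, so all four conditions hold.

For \eqref{quartic} take $k=4$. Conditions (E1) and (E2) are immediate, and $\re P=-3|\mu|^4/4\pi^2-B<0$ on the ray. For $\mu>\mu_*$ the inequality $\rho+P>0$ reads $\mu^2+3\eta>0$. This gives (E4), and also $v_s^2=(\mu^2+3\eta)/(3\mu^2+3\eta)\in(0,1)$.

For \eqref{full} we may assume $m_s>0$, and again $k=4$. Condition (E1) holds because $p_F$ is holomorphic in the sector and equals $\mu+O(1/\mu)$ at infinity. For real $\mu\ge0$ we have $dp_F/d\mu\ge1$, so $P$ is convex, which gives (E4). Set $\mu=m_s\xi/\sqrt3$. Then
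\[
P=\frac{m_s^4}{3\pi^2}\,I(\xi)+\frac{3\Delta^2\mu^2}{\pi^2}-B,\qquad I(\xi)=\int_{1/\sqrt3}^{\xi}\varphi^3\,d\xi,\qquad \varphi=2\xi-\sqrt{1+\xi^2}.
\]
On $[0,1/\sqrt3]$ the function $\varphi$ rises from $-1$ to $0$ with slope at least $3/2$, so $I(0)\le1/6$. Thus $P(0)<0$, and convexity gives (E2).

On the ray $\xi=se^{i\pi/4}$ write $\sqrt{1+is^2}=c(1+iv^2)$ with $c\geq1$ and $0\le v<1$. Both $c$ and $v$ increase with $s$, and $s^2=2c^2v^2$. Therefore
\[
\varphi=c\,\big[(2v-1)+i(2v-v^2)\big].
\]
At $s=1$ we have $c^2=(1+\sqrt2)/2$ and $v^2=\sqrt2-1$, so $c<1.1$ and $0.64<v<0.65$. For $s\le1$ it follows that
\[
|\varphi|^2=c^2\big(1-v\,[4(1-v)^2-v^3]\big)\le c^2,\qquad |\varphi|^3<4/3 .
\]
For $s\ge1$, $\varphi$ lies in the first quadrant and $1\le\tan\arg\varphi\le1/0.28<\tan(5\pi/12)$. The argument of $dI/ds=e^{i\pi/4}\varphi^3$ then lies in $[\pi,3\pi/2]$, so $\re I$ does not increase. Hence $\re I\le1/6+4/3=3/2$ on the whole ray. The gap term is purely imaginary there, so $\re P\le m_s^4/2\pi^2-B<0$. This is (E3).

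Finally, \eqref{range} gives $0<p_F\le\mu$ for $\mu\ge\mu_R$, and so
\[
v_s^2=\frac{P_\mu}{\mu P_{\mu\mu}}=\frac{p_F^3+2\Delta^2\mu}{3\mu p_F^2\,dp_F/d\mu+2\Delta^2\mu}\in(0,1).\qedhere
\]
\end{proof}

Admissibility is useful because it implies the following sign property.

\begin{lemma}\label{lem:sign}
For an admissible EoS, let $g$ be either $\mu^2$ or $P$, regarded as a function of $f\in(f_*,\infty)$. For every $f_c>f_*$ there are $g_n\ge0$ such that
\begin{equation}\label{sign}
g(f_c-y)=g(f_c)-\sum_{n\ge1}g_ny^n\qquad\text{for }|y|<f_c-f_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sector $0<\arg\mu<\pi/k$. Cut it off by a large arc, indent it at $\mu_R$, and follow $\arg P$ counterclockwise around the boundary. It is $0$ on $(\mu_R,\infty)$ and rises to $\pi+o(1)$ along the large arc. It equals $\pi+\Arg(-P)$ on the ray and $\pi$ on $[0,\mu_R)$. It returns to $0$ along the indentation. By the argument principle $P$ has no zero in $\Sigma$. So $\arg P$ is harmonic there, and the minimum principle gives $\arg P>0$.

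Now consider $\Phi=\log f=2\log\mu+\log P$, with a further indentation at $0$. Fix $\zeta$ with $0<\im\zeta<\pi$. When the arc is large and the indentations are small, the image of the boundary under $\Phi$ has four consecutive pieces:
\begin{itemize}
\item the image of the real segment beyond $\mu_R$, which lies below $\zeta$;
\item that of the large arc, which lies to the right of $\zeta$;
\item that of the ray, the indentation at $0$ and the segment up to $\mu_R$, which lies above $\zeta$ by (E2) and (E3);
\item that of the indentation at $\mu_R$, which lies to the left of $\zeta$.
\end{itemize}
The image winds once around $\zeta$, so $\Phi=\zeta$ has exactly one root in $\Sigma$, and the root is simple. This defines $\mu$ as a holomorphic function of $f=e^\zeta$ in the upper half-plane. There $2\arg\mu+\arg P=\arg f<\pi$, and both terms on the left are positive. Thus $\mu^2$ and $P$ both map the upper half-plane into itself.

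Near a real $\mu_0>\mu_*$ we have $f_\mu\ne0$, and the local inverse of $f$ sends points with $\im f>0$ to points of $\Sigma$ with $0<\im\Phi<\pi$. It therefore agrees with the function just defined. So $g$ continues across $(f_*,\infty)$, where it takes its given real values. By Nevanlinna's representation \cite{Donoghue}, a holomorphic self-map of the upper half-plane with this property has the form
\[
g(f)=b_0+b_1f+\int_{(-\infty,f_*]}\Big(\frac1{s-f}-\frac{s}{1+s^2}\Big)d\sigma(s),
\]
with $b_0$ real, $b_1\ge0$ and $\sigma$ a positive measure. Expanding about $f_c$ gives \eqref{sign}, with $g_n=b_1\delta_{n1}+\int(f_c-s)^{-n-1}d\sigma(s)$.
\end{proof}

\section{The field equations}\label{sec:field}

We use units with $8\pi G=c=\hbar=1$ and the line element
\begin{equation}
ds^2=-e^{2\nu}dt^2+\frac{dr^2}{Z}+r^2(d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
Let $P$ be the radial pressure, which obeys the EoS, and let $P_t$ be the tangential pressure. With primes for $d/dr$, the Einstein equations with a regular center are equivalent to
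\begin{gather}
Z=1-\frac{2m}{r},\qquad m=\frac12\int_0^r\rho\,\bar r^2d\bar r,\qquad r^2Z\nu'=m+\frac{r^3P}{2},\label{ein}\\
P_t-P=\frac r2\big[P'+(\rho+P)\nu'\big].\label{cons}
\end{gather}
One more relation is needed. We impose it on the stresses, using the law of Cosenza, Herrera, Esculpi and Witten \cite{CHEW}:
\begin{equation}\label{law}
P_t-P=\frac{1-h}{2}\,(\rho+P)\,r\nu',\qquad 0<h\le1 .
\end{equation}
The case of main interest is $h=1$, which is the isotropic TOV problem. Other values of the constant $h$ require no extra work. Equations \eqref{cons} and \eqref{law} say that $\mu e^{h\nu}$ is constant.

\subsection{Conditions for a physical model}\label{sec:crit}

We adopt the same five requirements as ref.~\cite{Rocha}, which derive from ref.~\cite{DL}:
\begin{itemize}
\item[i.] the metric is regular at the center;
\item[ii.] $\rho$ and $P$ are positive there;
\item[iii.] $P$ reaches zero at a finite radius $R$;
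\item[iv.] $\rho$ and $P$ decrease outwards;
\item[v.] $v_s^2=dP/d\rho<1$.
\end{itemize}

\section{Construction of the solutions}\label{sec:constr}

Fix an admissible EoS and any central value $\mu_c>\mu_R$. A subscript $c$ denotes the center. Define
\begin{equation}
L^2=\frac6{E_c},\qquad z=\frac{\mu^2}{\mu_c^2},\qquad u=\frac{2(f_c-f)}{\mu_c^2E_c}=\frac{2(P_c-zP)}{E_c},\qquad F=z^{-1/h}.
\end{equation}
The variable $u$ is $0$ at the center and equals $u_R=2P_c/E_c$ at zero pressure. At $\mu_*$ it takes the value $u_*=2(f_c-f_*)/\mu_c^2E_c$, and $u_*>u_R$ because $f_*<0$. We have $dz/du=-E_c/E$. The matter enters through three functions of $u$:
\begin{equation}\label{ACD}
\cD=z^{-1-1/h},\qquad \cA=h\frac{dF}{du}=\frac{E_c}{E}\,\cD,\qquad \cC=-\frac2{E_c}\frac{dP}{du}=\frac{\rho+P}{zE}.
\end{equation}
Their Taylor coefficients follow by reverting the explicit function $u(z)$, which is a cubic for the EoS \eqref{quartic}. Note that $\cA(0)=\cD(0)=1$.

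By Lemma~\ref{lem:sign}, $1-z$ and $P_c-P$ are power series in $u$ with non-negative coefficients, convergent for $|u|<u_*$. Since $1-z<1$ on $[0,u_*)$, the binomial series shows that every negative power of $z$ has the same property. Therefore \emph{$F$, $\cA$, $\cC$ and $\cD$ have non-negative Taylor coefficients, and their series converge for $|u|<u_*$.}

\subsection{The series solution}\label{sec:series}

We introduce a radial coordinate $\tau$, with dots for $d/d\tau$, and write
\begin{equation}\label{metric}
r=L\sqrt\tau\,X(\tau),\qquad e^{2\nu}=e^{2\nu_c}F(u(\tau)),\qquad Z=F(u(\tau))\,e^{-2\omega(\tau)} .
\end{equation}
The functions $u$, $\omega$, $X$ and a fourth function $Y$ are required to solve
\begin{equation}\label{system}
\begin{aligned}
\dot u&=hYe^{(2-h)\omega}, &\qquad 2\tau\dot X+X&=\cA(u)X^2,\\
\dot\omega&=\tfrac32\,\cC(u)X^3e^{2\omega}, &\qquad 2\tau\dot Y+3Y&=3\cD(u)X^4e^{h\omega},
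\end{aligned}
\end{equation}
with $u=\omega=0$ and $X=Y=1$ at $\tau=0$. The equation for $X$ is the definition of $\tau$. It is chosen to remove all denominators and minus signs from the other three.

Write $u=\sum u_n\tau^n$, and likewise for $\omega$, $X$ and $Y$. Let $[\,\cdot\,]_n$ denote the coefficient of $\tau^n$. For $n\ge1$ the system becomes
\begin{equation}\label{rec}
\begin{aligned}
n\,u_n&=[G_1]_n, &\qquad G_1&=h\tau Ye^{(2-h)\omega},\\
n\,\omega_n&=[G_2]_n, & G_2&=\tfrac32\,\tau\,\cC(u)X^3e^{2\omega},\\
(2n-1)X_n&=[G_3]_n, & G_3&=(\cA(u)-1)X^2+(X-1)^2,\\
(2n+3)Y_n&=[G_4]_n, & G_4&=3\big(\cD(u)X^4e^{h\omega}-1\big).
\end{aligned}
\end{equation}
When the lines are used in this order, each right-hand side contains only coefficients already found.

\begin{theorem}\label{thm:main}
Take any admissible EoS, any $\mu_c>\mu_R$ and any $h\in(0,1]$.
\begin{itemize}
\item[(a)] All coefficients in \eqref{rec} are non-negative. The largest disc in which all four series converge has a radius $\tau_*\in(0,\infty)$, and $u(\tau)\to u_*$ as $\tau\to\tau_*$.
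\item[(b)] The equation $u(\tau_R)=u_R$ has a unique root in $(0,\tau_*)$. On $[0,\tau_R]$ the remainders after $N$ terms are uniformly $O(\kappa^N)$ for every $\kappa>\tau_R/\tau_*$.
\item[(c)] On $[0,\tau_R]$ the metric \eqref{metric} solves \eqref{ein}--\eqref{law}. With $\nu_c=-\omega(\tau_R)$ it joins the Schwarzschild exterior, and
\begin{equation}\label{MR}
R=L\,\tau_R^{1/2}X(\tau_R),\qquad M=L\,\tau_R^{3/2}\,Y(\tau_R)\,e^{-h\omega(\tau_R)} .
\end{equation}
\item[(d)] Conditions i--iv hold. For both CFL equations of state, condition v holds too.
\end{itemize}
\end{theorem}

Part (a) says that convergence ends exactly where $\rho+3P$ would vanish if the fluid were continued to negative pressure. For $h=1$ the solution is the TOV star with central pressure $P_c$, since the regular solution with given central pressure is unique \cite{Rendall}.

We begin with a bound that also controls the truncation error. Put $W=(u,\omega,X-1,Y-1)$, and let $d_i(n)=n,\ n,\ 2n-1,\ 2n+3$ for $i=1,\dots,4$. Then \eqref{rec} reads $d_i(n)W_{i,n}=[G_i]_n$. Each $G_i(\tau,W)$ is a power series in its five arguments with non-negative coefficients, convergent whenever $|W_1|<u_*$. By induction, all $W_{i,n}\ge0$.

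\begin{lemma}\label{lem:bound}
Fix $\tau>0$ and $N\ge0$, and form the finite sums
\[
S_i=\sum_{n=1}^NW_{i,n}\tau^n,\qquad T_i=\sum_{n=1}^Nd_i(n)W_{i,n}\tau^n .
\]
Suppose that $\varepsilon_1,\dots,\varepsilon_4\ge0$ satisfy $S_1+\varepsilon_1<u_*$ and
\begin{equation}\label{test}
G_i(\tau,S+\varepsilon)-T_i\le d_i(N+1)\,\varepsilon_i,\qquad i=1,\dots,4 .
\end{equation}
Then the four series converge at $\tau$, and $S_i\le W_i(\tau)\le S_i+\varepsilon_i$.
\end{lemma}

\begin{proof}
Add the terms of order greater than $N$ one at a time, in the order in which \eqref{rec} produces them. Suppose that the current vector $V$ of partial sums satisfies $V\le S+\varepsilon$ componentwise, and that the next coefficient is $W_{i,K}$. For $n\le K$, the number $[G_i]_n$ involves only coefficients already included in $V$. By positivity,
\[
T_i+d_i(N+1)\sum_{n=N+1}^KW_{i,n}\tau^n\le\sum_{n=1}^K[G_i]_n\tau^n\le G_i(\tau,V)\le G_i(\tau,S+\varepsilon).
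\]
By \eqref{test}, the new partial sum is again at most $S_i+\varepsilon_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: convergence near the center.} Apply Lemma~\ref{lem:bound} with $N=0$ and $\varepsilon=(\delta^2,\delta^2,\delta,1)$. Then $G_3=O(\delta^2)$ and $G_4=O(\delta)$, while $G_1$ and $G_2$ are $O(\tau)$. So \eqref{test} holds if first $\delta$ and then $\tau$ is taken small. Let $\tau_*$ be the supremum of those $\tau>0$ at which all four series converge and $u(\tau)<u_*$. Since $u\ge h\tau$, we have $0<\tau_*\le u_*/h$. On $[0,\tau_*)$ the sums solve \eqref{system}.

\emph{Step 2: the Einstein equations.} From \eqref{system}, $\dot r=L\cA X^2/(2\sqrt\tau)>0$, so $r$ may be used as the independent variable. Put $Q=L\tau^{3/2}Y$. Dividing $\dot F$, $\dot\omega$ and $\dot Q$ by $\dot r$, and using \eqref{ACD} and $L^2E_c=6$, we find
\begin{equation}\label{rform}
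r^2Z\nu'=Qe^{-h\omega},\qquad \omega'=\frac{r(\rho+P)}{2Z},\qquad Q'=\frac12r^2Ee^{h\omega}.
\end{equation}
The relation $z=F^{-h}$ gives $P'=-h(\rho+P)\nu'$. Hence
\[
(Qe^{-h\omega})'=\tfrac12r^2E-\tfrac12hr^3(\rho+P)\nu'=\tfrac12r^2\rho+\tfrac12(r^3P)' .
\]
Thus $Qe^{-h\omega}=m+r^3P/2$, where $m$ is the integral in \eqref{ein}. Next,
\[
Z'=2Z(\nu'-\omega')=\frac{2m}{r^2}-r\rho=-\Big(\frac{2m}{r}\Big)' .
\]
Since $Z=1$ at the center, $Z=1-2m/r$. This proves \eqref{ein}, and \eqref{cons} then gives \eqref{law}.

\emph{Step 3: bounds on the real axis.} Suppose that $u$ tends to a limit smaller than $u_*$ as $\tau\to\tau_*$. Then $\mu$ stays in an interval $[\bar\mu,\mu_c]$ with $\bar\mu>\mu_*$. So $\nu$ is bounded, and $\rho$ and $E$ are bounded away from zero. The density does not increase outwards, which gives $2m\ge\rho r^3/3$. Also $2m<r$, because $Z>0$ by \eqref{metric}. Therefore $r^2<3/\rho(\bar\mu)$, and $X$ is bounded. By \eqref{rform},
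\begin{equation}\label{domega}
\frac{d\omega}{d\nu}=\frac{\rho+P}{2m/r^3+P}\le\frac{3(\rho+P)}{E},
\end{equation}
so $\omega$ is bounded. Finally $Q=e^{h\omega}(m+r^3P/2)$ is bounded, and so is $Y$. Being monotone, $W$ has a finite limit $\overline W$ at $\tau_*$.

\emph{Step 4: the radius of convergence.} Under the supposition of Step 3, the system \eqref{system}, solved for the derivatives, is holomorphic near $(\tau_*,\overline W)$. By Cauchy's existence and uniqueness theorem, $W$ extends holomorphically to a neighborhood of $\tau_*$. Pringsheim's theorem \cite{FS} states that a power series with non-negative coefficients and finite radius of convergence is singular at the positive real point of its circle of convergence. So each of the four series has radius greater than $\tau_*$. By continuity $u<u_*$ slightly beyond $\tau_*$, which contradicts the definition of $\tau_*$.

Hence $u\to u_*$. In this limit $E\to0$, so $\cA\to\infty$, and the equation for $X$ shows that $X$ is singular at $\tau_*$. This proves (a).

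\emph{Step 5: the star.} The function $u$ increases strictly from $0$ to $u_*>u_R$, which gives (b). At $\tau_R$ we have $P=0$, so $m=Qe^{-h\omega}$, and the stated value of $\nu_c$ makes $e^{2\nu}=Z$. This gives (c). Near the center, $r^2=L^2\tau X^2$ can be inverted analytically. So $\nu$ and $Z$ are analytic in $r^2$ with $Z(0)=1$, which is condition i. Conditions ii--iv hold because $\mu$ falls monotonically from $\mu_c$ to $\mu_R$. Condition v is in Lemma~\ref{lem:adm}.
\end{proof}

As an illustration, take $h=1$. Let $\gamma=(\rho_c+P_c)/E_c$ and $\alpha=\gamma(3+v_c^{-2})/4$, where $v_c$ is the central sound speed. Then $F=1+u+(1+\alpha)u^2+\dots$, and \eqref{rec} gives
\begin{align*}
u&=\tau+\big(3+\tfrac{12}5\alpha+\tfrac65\gamma\big)\tau^2+\dots, & X&=1+2(1+\alpha)\tau+\dots,\\
\omega&=\tfrac32\gamma\tau+\dots, & Y&=1+\big(6+\tfrac{24}5\alpha+\tfrac9{10}\gamma\big)\tau+\dots
\end{align*}
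Eliminating $\tau$ in favor of $r$ yields
\[
P=P_c-\frac{(\rho_c+P_c)E_c}{12}\,r^2+\frac{(\rho_c+P_c)E_c}{720}\Big(15P_c+\frac{4\rho_c+9P_c}{v_c^2}\Big)r^4+\dots,
\]
which agrees with the central expansion in ref.~\cite{Luz}.

\paragraph{Bounds on the mass and radius.}
The test \eqref{test} uses only finitely many coefficients. It also succeeds at every $\tau<\tau_*$ once $N$ is large. To see this, take all four $\varepsilon_i$ equal to $\delta_N=\max_i\,(G_i(\tau,S)-T_i)$. Since $T_i\le G_i(\tau,S)\le G_i(\tau,W(\tau))$,
\[
0\le\delta_N\le\max_i\sum_{n>N}d_i(n)W_{i,n}\tau^n ,
\]
which tends to zero geometrically. Let $\Lambda$ be a Lipschitz constant of $G$ near $W(\tau)$ in the maximum norm. For large $N$ the left side of \eqref{test} is at most $(1+\Lambda)\delta_N$, and the right side is at least $(N+1)\delta_N$.

Now choose $\tau_\pm<\tau_*$ so that the upper bound for $u(\tau_-)$ is at most $u_R$ and the lower bound for $u(\tau_+)$ is at least $u_R$. Then $\tau_-\le\tau_R\le\tau_+$. Since $X$, $Y$ and $\omega$ are increasing, eq.~\eqref{MR} encloses $M$ and $R$ in intervals, and these can be made arbitrarily short.

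\paragraph{Polytropes.}
The method is not confined to self-bound matter. The relativistic polytropes of index $n>0$ have $P=a[(\mu/\mu_R)^p-1]^{n+1}$. Here $p=1$ if $P$ is a power of the rest-mass density, and $p=1/(n+1)$ if it is a power of the energy density. Take $\Sigma$ to be the first quadrant. Then $\arg P>0$ in $\Sigma$, and $\im\Phi>\pi$ on the imaginary axis and on $(0,\mu_R)$. The proof of Lemma~\ref{lem:sign} therefore applies from its second paragraph on, with $\mu_*=\mu_R$ and $f_*=0$. Steps 1--4 again give $u\to u_*$, and now $u_*=u_R$. So the series converge at every point of the polytrope where $P>0$.

\subsection{Elementary solutions with arbitrarily small anisotropy}\label{sec:elem}

A truncated series does not solve \eqref{system}, but it can be completed to an exact solution of the Einstein equations. Take $h=1$ and the EoS \eqref{quartic}. For $N\ge1$, let $\hat X$ and $\hat z$ be the Taylor polynomials of degree $N$ of $X(\tau)$ and $z(u(\tau))$. With $P_4=3\mu_c^4/4\pi^2$ and $P_2=9\eta\mu_c^2/2\pi^2$, set
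\begin{gather}
\hat r=L\sqrt\tau\,\hat X,\qquad \hat P=P_4\hat z^2+P_2\hat z-B,\qquad \hat\rho=3P_4\hat z^2+P_2\hat z+B,\label{hat1}\\
\hat w=\frac1{2\hat X^3}\int_0^1\sqrt s\;\Big(\hat\rho\,\hat X^2\big(\hat X+2\tau\,d\hat X/d\tau\big)\Big)\Big|_{s\tau}\,ds,\qquad \hat Z=1-\hat r^2\hat w,\label{hat2}\\
\hat\nu=\int\frac{\hat w+\hat P}{4\hat Z}\,d(\hat r^2),\qquad
\hat P_t=\hat P+\hat r^2\left[\frac{d\hat P}{d(\hat r^2)}+\frac{(\hat\rho+\hat P)(\hat w+\hat P)}{4\hat Z}\right].\label{hat3}
\end{gather}
The integral in \eqref{hat2} is a polynomial in $\tau$. So $\hat r^2$, $\hat\rho$, $\hat P$, $\hat P_t$ and $\hat Z$ are rational in $\tau$, and $\hat\nu$ is the integral of a rational function. All of them are elementary. The constant in $\hat\nu$ is fixed by matching to the exterior.

\begin{theorem}\label{thm:elem}
Fix $B$, $\eta$, $\mu_c>\mu_R$ and $\kappa\in(\tau_R/\tau_*,1)$. For all large $N$, eqs.~\eqref{hat1}--\eqref{hat3} define an exact solution of the Einstein equations that obeys the radial EoS \eqref{quartic} and conditions i--v. As $N\to\infty$,
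\[
\max|\hat P_t-\hat P|=O(\kappa^N),\qquad \hat M=M+O(\kappa^N),\qquad \hat R=R+O(\kappa^N).
\]
The maximum is over the whole star, and $M$ and $R$ belong to the isotropic star of the same central density.
\end{theorem}

\begin{proof}
Equation \eqref{hat2} says that $\hat w=2\hat m/\hat r^3$, where $\hat m$ is the mass function of $\hat\rho$. Hence \eqref{ein} and \eqref{cons} hold wherever $\hat Z>0$. The signs of the coefficients give, for all $\tau\ge0$,
\[
\hat X\ge1,\qquad d(\hat r^2)/d\tau\ge L^2,\qquad d\hat z/d\tau\le-1 .
\]
So the center is regular, and $\hat z$ decreases to $\mu_R^2/\mu_c^2$ at a unique point $\hat\tau_R$. Together with Lemma~\ref{lem:adm} this gives conditions i--v.

Choose $\tau_1\in(\tau_R,\kappa\tau_*)$. The functions $X$ and $z$ are holomorphic for $|\tau|<\tau_*$. So $\hat X-X$, $\hat z-z$ and their first derivatives are $O(\kappa^N)$ on $[0,\tau_1]$. Since $d\hat z/d\tau\le-1$, we get $\hat\tau_R=\tau_R+O(\kappa^N)$, which is less than $\tau_1$ for large $N$. By \eqref{hat2}, $\hat w$ and $\hat Z$ differ from $2m/r^3$ and $Z$ by $O(\kappa^N)$. As $Z$ has a positive minimum on $[0,\tau_1]$, $\hat Z$ is bounded away from zero for large $N$. Thus $\hat P_t-\hat P$ differs by $O(\kappa^N)$ from the same expression for the untruncated solution, which is zero. The estimates for $\hat R=\hat r(\hat\tau_R)$ and $\hat M=\hat R^3\hat w(\hat\tau_R)/2$ follow.
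\end{proof}

\section{Discussion}

We have obtained the isotropic CFL star as a single expansion about its center, with explicit coefficients and proved convergence up to the surface for every central density. The exact models of refs.~\cite{Rocha,Lopes,TKG,Azadi} need an assumed profile and an anisotropy, and here neither is required. Nor is the EoS expanded in $m_s$. Compared with the series of refs.~\cite{HM,NS,Luz}, the new elements are the global convergence theorem and the two-sided error bounds. The convergence theorem also covers linear self-bound and polytropic matter, the standard test cases of that literature.

Two general ideas behind the proof are old. Changing the independent variable to obtain a globally convergent series goes back at least to Sundman's work on the three-body problem \cite{Sundman}. Expansions with non-negative terms were used by Wild for the Boltzmann equation \cite{Wild}. The ingredients specific to this paper are the form \eqref{system} of the field equations and Lemma~\ref{lem:sign}, which supplies the required signs.

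The solutions with $h<1$ put the very heavy stars of ref.~\cite{Rocha} in context. Let $\rho_R$ be the density at zero pressure. Any model obeying conditions i--v has $\rho_RR^3/3\le2M<R$, so $M<\frac12\sqrt{3/\rho_R}$. Our family approaches this bound. For $\mu_c$ close to $\mu_R$, the equality in \eqref{domega} gives $d\omega/d\nu\ge3\rho_R/E_c\ge2$, and hence $Z(R)\le(\mu_R/\mu_c)^{2/h}$. Also $2M\le\rho_cR^3/3$ gives $M\ge\frac12\sqrt{3/\rho_c}\,(1-Z(R))^{3/2}$. It remains to let $h\to0$ and then $\mu_c\to\mu_R$. For $\eta=0$ and $B=57.5\ \mathrm{MeV/fm^3}$ the bound is about $6.7\,M_\odot$. Stars near it are held up by tangential stress, as in Florides' solution \cite{Florides}, and $P_t(R)$ grows without limit. So conditions i--v alone say little about the maximum mass of real CFL stars.

The results have limitations. The isotropic solution is an infinite series, and we do not claim a finite closed form for it. Its convergence slows as the central density grows: since $u(\tau)/\tau$ is increasing, $\tau_R/\tau_*\ge f_c/(f_c-f_*)$, which tends to $1$. Many terms may therefore be needed for massive stars, and the order $N$ in Theorem~\ref{thm:elem} may have to be large. We have made no numerical study of this, and we have not examined dynamical stability. It would be useful to find a coordinate that keeps the coefficients non-negative and gives a smaller ratio $\tau_R/\tau_*$.

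\end{document}
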